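\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator*{\einf}{ess\,inf}
\newcommand{\id}{\textnormal{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of the existence of high energy solutions to indefinite planar Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cabrera, Cingolani and Weth proved that the equation
$$
-\Delta u+a(x)u+(\log|\cdot|\ast u^2)u=0\qquad\text{in }\R^2
$$
has solutions of arbitrarily large energy for every bounded $\Z^2$-periodic potential $a$, whatever its sign, and they obtained the same result for other symmetry groups. We give a short proof of their theorem in all these cases, including the assertion on least energy solutions. It uses an ordinary gradient flow of the unconstrained functional and the Borsuk-Ulam theorem, applied to finitely many values of the Fourier transform of $|u|u$. No Nehari manifold, barycenter map, invariant metric or equivariant deformation theory is needed.
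\end{abstract}

\section{Introduction}

The subject of this paper is the logarithmic Choquard equation
\begin{equation}\label{eq:choquard}
-\Delta u+a(x)u+(\log|\cdot|\ast u^2)u=0\qquad\text{in }\R^2,
\end{equation}
where $a\in L^\infty(\R^2)$. One obtains it from the planar Schr\"odinger-Poisson system by solving the Poisson equation with the Newtonian kernel. Since this kernel grows at infinity, the energy is not finite on all of $H^1(\R^2)$. Following Stubbe \cite{stubbe}, one works instead in the Hilbert space $X$ of those $u\in H^1(\R^2)$ for which
$$
\|u\|_X^2:=\int_{\R^2}\bigl(|\nabla u|^2+\omega u^2\bigr)\,dx<\infty,\qquad\text{where }\omega(x):=1+\log(1+|x|).
$$
By a solution of \eqref{eq:choquard} we mean a critical point of
$$
\Phi:X\to\R,\qquad \Phi(u)=\frac12q_a(u)+\frac14V_0(u),
$$
where
$$
q_a(u)=\int_{\R^2}\bigl(|\nabla u|^2+au^2\bigr)\,dx,\qquad V_0(u)=\int_{\R^2}\int_{\R^2}\log|x-y|\,u^2(x)u^2(y)\,dx\,dy.
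$$

For positive periodic $a$, Cingolani and Weth \cite{CW} found ground states and high energy solutions. Their main tool is the compactness of Cerami sequences up to translations. We refer to \cite{BCV,CJ,DW} for subsequent work on the autonomous problem. Without a sign condition on $a$, zero may belong to the essential spectrum of $-\Delta+a$, and $q_a$ may be negative on an infinite-dimensional space. Cabrera, Cingolani and Weth \cite[Theorems 1.1--1.4]{CCW} showed that high energy solutions exist nevertheless. We state the periodic case first.

\begin{theorem}\label{thm:periodic}
If $a\in L^\infty(\R^2)$ is $\Z^2$-periodic, then \eqref{eq:choquard} has nontrivial solutions $\pm u_n\in X$, $n\in\N$, with $\Phi(u_n)\to\infty$. If in addition $\einf_{\R^2}a>0$, then $u_1$ can be chosen to have the least energy among all nontrivial solutions.
\end{theorem}

The remaining cases concern solutions with a prescribed symmetry.

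\begin{theorem}\label{thm:symmetric}
Let $a\in L^\infty(\R^2)$ and $X_0\subset X$ be as in one of the following cases.
\begin{itemize}
\item[(i)] $a$ is radial, and $X_0$ consists of the radial functions in $X$.
\item[(ii)] $a\circ g=a$ for the rotation $g$ by an angle $\pi/m$, $m\in\N$, and $X_0=\{u\in X: u\circ g=-u\}$.
\item[(iii)] $a$ is $1$-periodic in $x_1$ and even in $x_2$, and $X_0$ consists of the functions in $X$ which are even in $x_2$.
\end{itemize}
Then \eqref{eq:choquard} has nontrivial solutions $\pm u_n\in X_0$, $n\in\N$, with $\Phi(u_n)\to\infty$. In case (ii) they are nonradial and change sign. If $\einf_{\R^2}a>0$, then $u_1$ can be chosen to have the least energy among all nontrivial solutions in $X_0$.
\end{theorem}

Both results are special cases of \cite[Theorem 4.5]{CCW}, which we reprove in Theorem~\ref{thm:main} below. To our knowledge, the proof in \cite{CCW} is the only previous one. It applies Ljusternik-Schnirelmann theory on a part of the Nehari set, and it shows that the minimax values diverge by deforming sublevel sets outside a neighborhood of the critical set. As critical sets can be unbounded in $X$, the authors construct a translation invariant Riemannian metric from a Lipschitz continuous barycenter map. They develop a Cerami condition and an equivariant deformation lemma for this metric, and they estimate the genus of the critical set in the orbit space. An auxiliary minimax problem is needed to control the levels near zero, where the manifold may be incomplete.

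Our purpose is to show that none of these constructions is required for the Choquard equation. We work with $\Phi$ on a linear space with its fixed norm, and we make the critical level large from the outset, so that critical sets never have to be examined. Two observations make this possible.

First, on the unit sphere of $L^2(\R^2)$ the potential $a$ changes $\Phi$ only by a bounded amount, so its sign plays no role. An averaging argument shows that the sublevel sets of $\Phi$ on this sphere are bounded in $X$ up to translations (Lemma~\ref{lem:bounded}).

Second, the functionals
$$
u\mapsto\int_{\R^2}e^{i\xi\cdot x}\,|u|u\,dx,\qquad \xi\in\R^2,
$$
are odd and continuous on $L^2(\R^2)$, their zero sets are translation invariant, and $u=0$ is their only common zero. It follows that $\Phi$ is as large as we wish at all points of the sphere where a suitable finite number of them vanish (Lemma~\ref{lem:fourier}). The Borsuk-Ulam theorem then gives Cerami sequences at arbitrarily high levels.

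It remains to prove that Cerami sequences at positive levels converge up to translations (Proposition~\ref{prop:cerami}). Here we rely on earlier ideas, although we give all details. From \cite{CW} we take the splitting of the logarithmic kernel, the use of the Cerami weight to compensate for translations, and the way of testing the equation to obtain strong convergence. From \cite[Lemma 4.7 and Proposition 4.9]{CCW} we take the strategy of normalizing in $L^2$ and excluding unbounded mass because $V_0$ has no nontrivial critical point, a fact for which we give a shorter argument. The functional has been studied on $L^2$-spheres in \cite{stubbe,CJ}. The closest precursor of Lemma~\ref{lem:fourier} is \cite[Proposition 4.11]{CCW}, where the genus of an auxiliary set is bounded by means of the barycenter and spectral projections. The abstract theory in \cite[Section 2]{CCW} is neither used nor reproved here.

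The paper has three further sections. Section~\ref{sec:abstract} contains an elementary minimax lemma. In Section~\ref{sec:setting} we estimate the logarithmic potential, introduce the symmetries and prove boundedness up to translations. The general theorem is stated and proved in Section~\ref{sec:main}.

\section{A symmetric minimax lemma}\label{sec:abstract}

Let $(Y,\|\cdot\|)$ be a real Hilbert space and $\Psi\in C^2(Y,\R)$. A \emph{Cerami sequence} for $\Psi$ at the level $c\in\R$ is a sequence $(u_n)_n$ with
$$
\Psi(u_n)\to c\qquad\text{and}\qquad(1+\|u_n\|)\,\|\nabla\Psi(u_n)\|\to0.
$$
The following lemma is a variant of the symmetric mountain pass and fountain theorems \cite{AR,bartsch}, with a flow of the type used in \cite{cerami,BBF}. It involves no compactness assumption. We use the Borsuk-Ulam theorem in this form: if $U\subset\R^{k+1}$ is a bounded, open and symmetric neighborhood of $0$, then every odd continuous map $\partial U\to\R^k$ has a zero, see \cite[Chapter II, Proposition 5.2]{struwe}.

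\begin{lemma}\label{lem:minimax}
Let $\Psi\in C^2(Y,\R)$ be even, let $|\cdot|$ be a continuous norm on $Y$, and let $b\ge1$, $k\in\N$. Suppose that
\begin{itemize}
\item[(i)] there is an odd continuous map $h:Y\to\R^k$ such that $\Psi(u)\ge b$ whenever $|u|=1$ and $h(u)=0$;
\item[(ii)] there is a subspace $E\subset Y$ of dimension $k+1$ such that $\{e\in E:\Psi(e)>0\}$ is bounded.
\end{itemize}
Then $\Psi$ has a Cerami sequence at some level $c\ge b$.
\end{lemma}

\begin{proof}
Put $p(u):=(1+\|u\|)\|\nabla\Psi(u)\|$ and $\chi(s):=\min\{1,\max\{s,0\}\}$. The vector field
$$
W(u):=-\chi(\Psi(u))\,\frac{(1+\|u\|)^2}{1+p(u)}\,\nabla\Psi(u)
$$
is odd and locally Lipschitz continuous, and $\|W(u)\|\le1+\|u\|$. Hence it generates a global flow of odd continuous maps $\eta_t:Y\to Y$. These maps fix every point with $\Psi\le0$, and
\begin{equation}\label{eq:decrease}
\frac{d}{dt}\Psi(\eta_t(u))=-\chi\bigl(\Psi(\eta_t(u))\bigr)\,\frac{p(\eta_t(u))^2}{1+p(\eta_t(u))}\le0.
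\end{equation}
For $t\ge0$, the set $U_t:=\{e\in E:|\eta_t(e)|<1\}$ is an open symmetric neighborhood of $0$ in $E$. It is bounded, since by (ii) we have $\eta_t(e)=e$ outside a bounded subset of $E$. The Borsuk-Ulam theorem gives a point $e\in\partial U_t$ with $h(\eta_t(e))=0$. Since also $|\eta_t(e)|=1$, assumption (i) shows that
$$
D_t:=\{e\in E:\Psi(\eta_t(e))\ge b\}\neq\varnothing.
$$
By \eqref{eq:decrease} and (ii), the sets $D_t$ decrease with $t$ and are compact, so they have a common point $e$. Then $\Psi(\eta_t(e))$ decreases to a limit $c\ge b$ as $t\to\infty$, and the factor $\chi$ in \eqref{eq:decrease} equals $1$ along this trajectory. Consequently $\liminf_{t\to\infty}p(\eta_t(e))=0$, which proves the lemma.
\end{proof}

\section{The functional-analytic setting}\label{sec:setting}

We write $|\cdot|_p$ for the norm of $L^p(\R^2)$ and $\|\cdot\|_H$ for the usual norm of $H^1(\R^2)$, and we set $|u|_\omega^2:=\int\omega u^2$. Integrals are taken over $\R^2$ unless stated otherwise, and $C$ denotes positive constants which may change from line to line. The weight $\omega\ge1$ is radial and satisfies
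\begin{equation}\label{eq:omega}
\omega(x+y)\le\omega(x)+\omega(y)\qquad\text{and}\qquad\omega(x+y)\le\omega(x)\,\omega(y).
\end{equation}
In particular,
\begin{equation}\label{eq:translation}
\|\varphi(\cdot-z)\|_X^2\le\omega(z)\,\|\varphi\|_X^2\qquad\text{for }\varphi\in X,\ z\in\R^2.
\end{equation}
We also use the Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
|u|_4^2\le C\,|u|_2\,\|u\|_H\qquad\text{for }u\in H^1(\R^2).
\end{equation}
Since $\omega(x)\to\infty$ as $|x|\to\infty$, Rellich's theorem shows that $X$ embeds compactly into $L^2(\R^2)$, and then into $L^4(\R^2)$ by \eqref{eq:GN}.

\subsection{The logarithmic potential}

We write $\log|x|=\omega(x)-\kappa(x)$ with $\kappa(x):=1+\log(1+1/|x|)$. The function $\kappa$ is positive, square integrable on the unit disc and bounded outside it. Hence
\begin{equation}\label{eq:kappa}
|\kappa\ast f|_\infty\le C\bigl(|f|_1+|f|_2\bigr).
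\end{equation}
Taking $f=u^2$ and using \eqref{eq:GN}, we obtain for $u\in X$
\begin{equation}\label{eq:V0}
V_0(u)\ge V_1(u)-C|u|_2^3\,\|u\|_H,\qquad V_1(u):=\iint\omega(x-y)u^2(x)u^2(y)\,dx\,dy\ge0.
\end{equation}
Moreover, $|\omega(x-y)-\omega(x)|\le\omega(y)$ by \eqref{eq:omega}. Together with \eqref{eq:kappa} this gives
\begin{equation}\label{eq:potential}
\Bigl|\,\log|\cdot|\ast f-\omega\int f\,\Bigr|_\infty\le C\bigl(|\omega f|_1+|f|_2\bigr)
\end{equation}
whenever the right-hand side is finite.

Since $\bigl|\log|x-y|\bigr|\le\omega(x)\omega(y)+\kappa(x-y)$, it also follows from \eqref{eq:kappa} that $V_0$ is the restriction to the diagonal of a bounded $4$-linear form on $X$. Thus $\Phi$ is a continuous polynomial on $X$. In particular it is smooth, and
$$
\Phi'(u)\varphi=q_a(u,\varphi)+\int w_u\,u\varphi,\qquad\text{where }w_u:=\log|\cdot|\ast u^2
$$
and $q_a(\cdot,\cdot)$ is the symmetric bilinear form of $q_a$. Taking $\varphi=u$, we get
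\begin{equation}\label{eq:identities}
q_a(u)=4\Phi(u)-\Phi'(u)u\qquad\text{and}\qquad V_0(u)=2\Phi'(u)u-4\Phi(u).
\end{equation}

\subsection{The symmetries}

Let $G_0$ be a closed subgroup of $O(2)$, and let $\zeta:G_0\to\{-1,1\}$ be a continuous homomorphism. We put
\begin{align*}
X_0&:=\{u\in X: u\circ g=\zeta(g)u\ \text{ for all }g\in G_0\},\\
F&:=\{x\in\R^2: gx=x\ \text{ for all }g\in G_0\}.
\end{align*}
Let $L$ be the lattice generated by a basis of $F$, with $L=\{0\}$ if $F=\{0\}$. From now on we assume:
\begin{itemize}
\item[(A)] $X_0\ne\{0\}$, and $a\in L^\infty(\R^2)$ satisfies $a\circ g=a$ and $a(\cdot+z)=a$ for all $g\in G_0$ and $z\in L$.
\end{itemize}
A reader interested only in Theorem~\ref{thm:periodic} may take $G_0=\{\id\}$, $X_0=X$ and $L=\Z^2$.

Translations by elements of $L$ preserve $\Phi$, and they preserve $X_0$ because $L\subset F$. The maps $u\mapsto\zeta(g)\,u\circ g$, $g\in G_0$, are orthogonal on $X$ and preserve $\Phi$, so they commute with $\nabla\Phi$. Hence
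\begin{equation}\label{eq:palais}
\nabla\Phi(X_0)\subset X_0,
\end{equation}
which is the simplest case of the principle of symmetric criticality \cite{palais}.

\subsection{Boundedness up to translations}

\begin{lemma}\label{lem:bounded}
For every $b\in\R$ there is $C_b>0$ with the following property. If $v\in X_0$, $|v|_2=1$ and $\Phi(v)\le b$, then $\|v(\cdot+z)\|_X\le C_b$ for some $z\in L$.
\end{lemma}

\begin{proof}
By \eqref{eq:V0} we have
$$
b\ge\frac12\|v\|_H^2-\frac12\bigl(1+|a|_\infty\bigr)-C\|v\|_H+\frac14V_1(v).
$$
Hence $\|v\|_H^2\le M$ and $V_1(v)\le M$, with $M$ independent of $v$. Set
$$
\mu(y):=|v(\cdot+y)|_\omega^2=\int\omega(x-y)v^2(x)\,dx.
$$
Since $\int\mu v^2=V_1(v)\le M$ and $\int v^2=1$, there is a point $y\in\R^2$ with $\mu(y)\le M$.

We claim that $y$ is at a bounded distance from $L$. For $g\in G_0$ we have $\mu(gy)=\mu(y)$, because $v^2$ is $G_0$-invariant. Integrating the inequality $\omega(y-gy)\le\omega(x-y)+\omega(x-gy)$ against $v^2(x)\,dx$, we find $\omega(y-gy)\le2M$, and so $|y-gy|\le e^{2M}$. The average of the points $gy$ with respect to the Haar measure of $G_0$ is therefore a point of $F$ within distance $e^{2M}$ of $y$. As $L$ is a lattice spanning $F$, there is $z\in L$ with $\omega(y-z)\le M'$, where $M'$ is independent of $v$. By \eqref{eq:omega},
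\[
\|v(\cdot+z)\|_X^2=|\nabla v|_2^2+\mu(z)\le M+\mu(y)+\omega(y-z)\le2M+M'.\qedhere
\]
\end{proof}

\section{High energy solutions}\label{sec:main}

We now state the general result.

\begin{theorem}\label{thm:main}
Assume \textnormal{(A)}. Then \eqref{eq:choquard} has solutions $\pm u_n\in X_0\setminus\{0\}$, $n\in\N$, with $V_0(u_n)<0$ and $\Phi(u_n)\to\infty$. If $\einf_{\R^2}a>0$, they can be chosen such that
$$
\Phi(u_1)=\inf\{\Phi(u):u\in X_0\setminus\{0\},\ \Phi'(u)=0\}.
$$
\end{theorem}

Let us first see that this contains the results of the introduction.

\begin{proof}[Proof of Theorems \ref{thm:periodic} and \ref{thm:symmetric}]
For Theorem~\ref{thm:periodic}, take $G_0=\{\id\}$ and $L=\Z^2$. For Theorem~\ref{thm:symmetric}(i), take $G_0=O(2)$, $\zeta\equiv1$ and $L=\{0\}$. For (ii), let $G_0$ be generated by $g$, with $\zeta(g)=-1$ and $L=\{0\}$. Then $X_0$ contains $e^{-|x|^2}\operatorname{Re}\,(x_1+ix_2)^m$, and every nonzero function in $X_0$ is nonradial and changes sign. For (iii), let $G_0$ be generated by $(x_1,x_2)\mapsto(x_1,-x_2)$, with $\zeta\equiv1$ and $L=\Z\times\{0\}$.
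\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also contains \cite[Theorem 4.5]{CCW}. There $a$ is invariant under a closed group $G\supset G_0$ of Euclidean motions, and the admissible pairs $(G,G_0)$ are of three types.
\begin{itemize}
\item $G=G_0\subset O(2)$ is not contained in the group generated by one reflection. Then $F=L=\{0\}$.
\item $G$ is generated by two independent translations and $G_0=\{\id\}$. Then $F=\R^2$, and we take for $L$ the lattice of these translations.
\item $G$ is generated by a reflection $A\in O(2)$ and the translation by a vector $d$ with $Ad\ne-d$, and $G_0=\{\id,A\}$. Then $F$ is the line spanned by $d+Ad$. The translation by this vector lies in $G$, and we take $L=\Z(d+Ad)$.
\end{itemize}
The inequality $V_0(u_n)<0$ says that the solutions lie in the part $\mathcal N_-$ of the Nehari set used in \cite{CCW}. The condition $X_0\neq\{0\}$ is clearly necessary and is tacitly assumed there. It fails only for $G_0=O(2)$ and $\zeta=\det$. Indeed, for finite $G_0$ one can symmetrize a bump function near a point with trivial stabilizer, while an infinite $G_0$ contains $SO(2)$, on which $\zeta\equiv1$.
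\end{remark}

\subsection{Compactness of Cerami sequences}

\begin{proposition}\label{prop:cerami}
Let $(u_n)_n\subset X_0$ be a Cerami sequence for $\Phi$ at a level $c>0$. Then, along a subsequence, there are $z_n\in L$ such that $u_n(\cdot+z_n)\to u$ in $X$, where $u\in X_0$, $\Phi'(u)=0$ and $\Phi(u)=c$.
\end{proposition}

\begin{proof}
\emph{Step 1: Normalization.} Since $\Phi'(u_n)u_n\to0$, the identities \eqref{eq:identities} give $q_a(u_n)\to4c$ and $V_0(u_n)\to-4c$. Put $t_n:=|u_n|_2$. If $t_n\to0$ along a subsequence, then the bound on $q_a(u_n)$ shows that $\|u_n\|_H$ is bounded along it, and \eqref{eq:V0} gives $-4c\ge0$, which is false. We may therefore assume that
$$
s_n:=t_n^{-2}\to s\in[0,\infty).
$$
Then $\Phi(u_n/t_n)=\frac12s_nq_a(u_n)+\frac14s_n^2V_0(u_n)$ is bounded. By Lemma~\ref{lem:bounded}, there are $z_n\in L$ such that the functions
$$
v_n:=t_n^{-1}u_n(\cdot+z_n)\in X_0
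$$
are bounded in $X$. Along a subsequence, $v_n\to v\in X_0$ weakly in $X$ and strongly in $L^2(\R^2)$ and $L^4(\R^2)$. In particular $|v|_2=1$.

\emph{Step 2: The equation for $v_n$.} We integrate $\omega(z_n)\le\omega(x+z_n)+\omega(x)$ against $v_n^2(x)\,dx$ and find
$$
\omega(z_n)\le s_n|u_n|_\omega^2+|v_n|_\omega^2\le C\bigl(1+\|u_n\|_X\bigr)^2.
$$
Thus $\|\varphi(\cdot-z_n)\|_X\le C(1+\|u_n\|_X)\|\varphi\|_X$ by \eqref{eq:translation}. The Cerami property and the $L$-periodicity of $a$ now give, uniformly in $\varphi\in X$,
\begin{equation}\label{eq:approx}
s_nq_a(v_n,\varphi)+\int w_{v_n}v_n\varphi=t_n^{-3}\,\Phi'(u_n)\bigl[\varphi(\cdot-z_n)\bigr]=o(1)\,\|\varphi\|_X.
\end{equation}

\emph{Step 3: Passage to the limit.} By \eqref{eq:potential} with $f=v_n^2$, the functions $s_na+w_{v_n}-\omega$ are bounded in $L^\infty(\R^2)$. We test \eqref{eq:approx} with $\varphi_n:=v_n-v$. Since $|\varphi_n|_2\to0$, we obtain
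$$
s_n\int\nabla v_n\cdot\nabla\varphi_n+\int\omega v_n\varphi_n\to0.
$$
By weak convergence, $\int\nabla v\cdot\nabla\varphi_n\to0$ and $\int\omega v\varphi_n\to0$. Hence
\begin{equation}\label{eq:strong}
s_n|\nabla\varphi_n|_2^2+|\varphi_n|_\omega^2\to0.
\end{equation}
Next we apply \eqref{eq:potential} to $f=v_n^2-v^2$, which has integral zero:
$$
|w_{v_n}-w_v|_\infty\le C\bigl(|\varphi_n|_\omega|v_n+v|_\omega+|\varphi_n|_4|v_n+v|_4\bigr)\to0.
$$
As $|w_v|\le C\omega$, we can pass to the limit in \eqref{eq:approx} and get
\begin{equation}\label{eq:limit}
s\,q_a(v,\varphi)+\int w_v\,v\varphi=0\qquad\text{for all }\varphi\in X.
\end{equation}

\emph{Step 4: Conclusion.} Since $w_v$ is $2\pi$ times the Newtonian potential of $v^2\in L^2(\R^2)$, we have $w_v\in H^2_{\rm loc}(\R^2)$ and $\Delta w_v=2\pi v^2$ a.e., see \cite[Theorem 9.9]{GT}. The gradient of a function in $H^1_{\rm loc}$ vanishes a.e.\ on its zero set \cite[Lemma 7.7]{GT}. Applying this to $w_v$ and then to its first derivatives, we see that $\Delta w_v=0$, and thus $v=0$, a.e.\ on $\{w_v=0\}$. If $s=0$, then \eqref{eq:limit} gives $v=0$ a.e.\ on $\{w_v\ne0\}$ as well, contrary to $|v|_2=1$.

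So $s>0$, and \eqref{eq:strong} shows that $v_n\to v$ in $X$. Therefore $u_n(\cdot+z_n)\to u:=s^{-1/2}v$ in $X$. We have $\Phi(u)=c$ by continuity, and $\Phi'(u)=0$ by \eqref{eq:limit}.
\end{proof}

\subsection{An odd map with a translation invariant zero set}

\begin{lemma}\label{lem:fourier}
For every $b\in\R$ there are $k\in\N$ and an odd continuous map $h:X_0\to\R^k$ such that $\Phi(v)\ge b$ for all $v\in X_0$ with $|v|_2=1$ and $h(v)=0$.
\end{lemma}

\begin{proof}
The map $v\mapsto|v|v$ is odd, and it is continuous from $L^2(\R^2)$ to $L^1(\R^2)$ because $\bigl||u|u-|v|v\bigr|\le(|u|+|v|)|u-v|$. We fix a dense sequence $(\xi_j)_j$ in $\R^2$ and define odd continuous maps
$$
h_n:X_0\to\mathbb C^n\cong\R^{2n},\qquad h_n(v):=\Bigl(\int e^{i\xi_j\cdot x}\,|v|v\,dx\Bigr)_{j=1,\dots,n}.
$$
Suppose that none of them has the required property. Then there are $v_n\in X_0$ with
$$
|v_n|_2=1,\qquad h_n(v_n)=0\qquad\text{and}\qquad\Phi(v_n)<b.
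$$
A translation multiplies each component of $h_n$ by a number of modulus one, so all three conditions are preserved under translations by elements of $L$. By Lemma~\ref{lem:bounded} we may thus assume that $(v_n)_n$ is bounded in $X$. Along a subsequence, $v_n\to v$ in $L^2(\R^2)$ with $|v|_2=1$, and $|v_n|v_n\to|v|v$ in $L^1(\R^2)$. It follows that the continuous function $\xi\mapsto\int e^{i\xi\cdot x}|v|v\,dx$ vanishes at every $\xi_j$, hence everywhere. Since the Fourier transform is injective on $L^1(\R^2)$, we get $v=0$, a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b\ge1$, and let $k$ and $h$ be given by Lemma~\ref{lem:fourier}. The space $X_0\ne\{0\}$ is invariant under dilations and under multiplication by radial test functions. It therefore contains a function $e_0\neq0$ with compact support in the disc $B_{1/2}(0)$. The space
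$$
E:=\bigl\{P(|x|^2)\,e_0: P\text{ a real polynomial of degree at most }k\bigr\}\subset X_0
$$
has dimension $k+1$. As in \cite[Lemma 4.14]{CCW}, we have $V_0<0$ on $E\setminus\{0\}$, simply because $\log|x-y|<0$ for $x,y\in B_{1/2}(0)$. By homogeneity and finite dimension, $\Phi(e)\le C|e|_2^2-\delta|e|_2^4$ on $E$ for some $\delta>0$.

Thus Lemma~\ref{lem:minimax} applies with $Y=X_0$, $\Psi=\Phi|_{X_0}$ and $|\cdot|=|\cdot|_2$. It gives a Cerami sequence for $\Phi|_{X_0}$ at a level $c\ge b$, which by \eqref{eq:palais} is a Cerami sequence for $\Phi$. By Proposition~\ref{prop:cerami} there is a solution $u\in X_0$ with $\Phi(u)=c\ge b$, and $V_0(u)=-4c<0$ by \eqref{eq:identities}. Since $b\ge1$ was arbitrary and $\Phi$ is even, the first assertion follows.

Now let $\alpha:=\min\{1,\einf_{\R^2}a\}>0$, and let $K\neq\varnothing$ be the set of nontrivial solutions in $X_0$. For $u\in K$, \eqref{eq:identities} and \eqref{eq:V0} give
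$$
\alpha\|u\|_H^2\le q_a(u)=4\Phi(u)=-V_0(u)\le C\|u\|_H^4.
$$
Hence $\|u\|_H^2\ge\alpha/C$ on $K$, and $c_0:=\inf_K\Phi>0$. A minimizing sequence in $K$ is a Cerami sequence at the level $c_0$. By Proposition~\ref{prop:cerami} the infimum is attained, and we take a minimizer as $u_1$. It satisfies $V_0(u_1)=-4c_0<0$.
\end{proof}

\end{document}
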